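\documentclass[eqsecnum,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\uh}{\hat u}
\newcommand{\zz}{\mathsf{z}_3}
\begin{document}

\title{Next-to-Next-to-Leading Logarithmic Corrections in Directed Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In four transverse dimensions, directed percolation obeys mean-field power laws multiplied by asymptotic series in logarithms. Two orders of these series are known. We derive the third for the mass, the radius of gyration and the survival probability of a critical cluster, and for the equation of state. The new ingredients are the two-loop amplitudes of the three dynamic observables. They enter together with four published three-loop renormalization group coefficients, which we keep as symbols. We also obtain a relation between spreading and stationary observables that holds to the same order and contains neither three-loop input nor any adjustable parameter.
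\end{abstract}
\maketitle

\section{Introduction}

Directed percolation (DP) describes the generic continuous transition from an active state into an absorbing one \cite{Hi00,Ja81}. Its upper critical transverse dimension is $d=4$. There the coupling constant is marginally irrelevant, and the universality class shows itself in logarithmic factors.

Janssen and Stenull \cite{JS04} calculated the leading and next-to-leading logarithms for the mass $N(t)$, the radius of gyration $R(t)$ and the survival probability $P(t)$ of a cluster grown from a seed, and for the equation of state (EQS). The same order was later reached for transport properties \cite{SJ04} and for finite systems \cite{JLS07}. L\"ubeck and Willmann simulated the stationary state \cite{LW04}, and Grassberger simulated spreading \cite{Gr09}. Grassberger found that the next-to-leading terms improve the agreement greatly, but that separate fits to $N$, $R$ and $P$ are not mutually consistent. He also found a product of powers of these observables that seems to be free of logarithms, and he proposed $P^2R^4/N$ as a test object for higher corrections.

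The next order requires the renormalization group (RG) functions to three loops and the amplitudes of the observables to two loops. The former were computed by Adzhemyan \emph{et al.}\ \cite{Ad23}. The two-loop EQS is due to Janssen, Kutbay and Oerding \cite{JKO99}; for work towards three loops see Ref.~\cite{HKLM26}. To our knowledge the amplitudes of $N$, $R$ and $P$ have been available to one loop only.

Here we calculate these three amplitudes to two loops and derive the next-to-next-to-leading logarithmic (NNLL) corrections for all four quantities treated in Ref.~\cite{JS04}. The amplitudes of $N$ and $R$ are obtained in closed form. That of $P$ contains one constant defined by one-dimensional integrals, which we evaluate to four decimals. The numerical three-loop coefficients of Ref.~\cite{Ad23} are not reproduced here. They enter linearly, and Eq.~(\ref{dict}) identifies them. The method is renormalized perturbation theory, and we claim no mathematical rigor beyond that framework.

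Section~\ref{review} recalls the field theory and integrates its flow. Section~\ref{dyn} treats the dynamic observables, and Sec.~\ref{eqs} treats the EQS and the parameter-free relation. Section~\ref{concl} contains concluding remarks. The two-loop calculations are presented in the Appendix.

\section{A brief review of the field theory}
\label{review}

\subsection{Model and observables}

We use the response functional \cite{Ja81,JT05}
\begin{equation}
\mathcal J=\int d^dx\,dt\;\lambda\tilde\psi\Big[\Big(\lambda^{-1}\partial_t+\tau-\nabla^2+\frac g2(\psi-\tilde\psi)\Big)\psi-h\Big].
\end{equation}
Here $\psi$ is the density of active sites, $\tau$ is the distance from criticality, and $h$ is a source. For $\tau=h=0$ the response function $G_{1,1}=\langle\psi\tilde\psi\rangle$ gives
\begin{equation}
N(t)=G_{1,1}(\mathbf q=0,t),\qquad
R(t)^2=\frac{\langle \mathbf x^2\rangle}{2d}=-\partial_{q^2}\ln G_{1,1}\big|_{\mathbf q=0}.
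\end{equation}
By the symmetry $\psi(t)\leftrightarrow-\tilde\psi(-t)$, the survival probability $P(t)$ equals the density $\rho(t)$ that evolves from an infinite homogeneous initial density \cite{Ja05,JS04}.

In a microscopic model the seed and the density carry nonuniversal factors $C_s$ and $C_d$. They multiply $P$, $\rho$ and $N$ by $C_s$, $C_d$ and $C_sC_d$, respectively.

\subsection{Renormalization and scaling}

We use dimensional regularization and minimal subtraction, with
\begin{equation}
d=4-\varepsilon=4-2\delta,\qquad u=G_\varepsilon g^2\mu^{-\varepsilon},\qquad
G_\varepsilon=\frac{\Gamma(1+\delta)}{(4\pi)^{d/2}},\qquad \uh=\frac u8,\qquad L=\ln\frac43 .
\end{equation}
Bare quantities are $\mathring\psi=Z^{1/2}\psi$, $\mathring{\tilde\psi}=Z^{1/2}\tilde\psi$, $\mathring\lambda=Y\lambda$ and $\mathring g^2=Wg^2$. The two-loop factors \cite{Ja81,JKO99} can be written as
\begin{subequations}\label{Zs}
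\begin{align}
\ln Z&=\frac{\uh}{\delta}+\Big(\frac3{\delta^2}-\frac{6-9L}{2\delta}\Big)\uh^2,\\
\ln Y&=-\frac{\uh}{2\delta}-\Big(\frac3{2\delta^2}-\frac{17-2L}{16\delta}\Big)\uh^2,\\
\ln W&=\frac{6\uh}{\delta}+\Big(\frac{18}{\delta^2}-\frac{169+106L}{8\delta}\Big)\uh^2 .
\end{align}
\end{subequations}
The Wilson functions $\gamma$, $\zeta$, $\kappa$ and $\beta$ are the derivatives of $\ln Z$, $\ln\lambda$, $\ln\tau$ and $u$ with respect to $\ln\mu$. At $\varepsilon=0$,
\begin{subequations}
\begin{align}
\gamma&=-\frac u4+\frac{6-9L}{32}u^2+\gamma_3u^3+\cdots,&
\zeta&=-\frac u8+\frac{17-2L}{256}u^2+\zeta_3u^3+\cdots,\\
\kappa&=\frac{3u}8-\frac{49+70L}{256}u^2+\kappa_3u^3+\cdots,&
\beta&=\frac32u^2-\frac{169+106L}{128}u^3+\beta_4u^4+\cdots.
\end{align}
\end{subequations}
A subscript on a Wilson function always indicates the power of $u$.

Reference~\cite{Ad23} uses the same subtraction scheme and, at $d=4$, the same coupling. Its constants $Z_1,\dots,Z_4$ renormalize $\partial_t$, $\nabla^2$, $\tau$ and the vertex. If $\pi_i$ denotes the coefficient of $u^3/\varepsilon$ in $Z_i$, then
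\begin{equation}\label{dict}
\gamma_3=-3\pi_1,\quad \zeta_3=3(\pi_2-\pi_1),\quad \kappa_3=3(\pi_3-\pi_2),\quad \beta_4=3(2\pi_4-2\pi_2-\pi_1).
\end{equation}

\subsection{General form of the logarithmic corrections}

We proceed as in Ref.~\cite{JS04}, keeping one more order. At the scale $l\mu$ the coupling $w$ obeys $l\,dw/dl=\beta(w)$. For $q=\gamma,\zeta,\kappa$ define $Q_q$ by $l\,d\ln Q_q/dl=q(w)$. The running parameters are $\lambda Q_\zeta$ and $\tau Q_\kappa$, and each field in a Green's function supplies a factor $Q_\gamma^{1/2}$.

Put $\tilde\beta=\beta_3/\beta_2=-1.039033$. Integration of $q/\beta$ gives
\begin{equation}\label{Q}
Q_q\propto w^{2q_1/3}\exp\big[e_qw+f_qw^2+O(w^3)\big],\qquad
e_q=\tfrac23(q_2-\tilde\beta q_1),\qquad
f_q=\tfrac13q_3-\tfrac29\beta_4q_1-\tfrac12\tilde\beta e_q .
\end{equation}
Explicitly,
\begin{equation}
\begin{aligned}
e_\gamma&=-0.102113,& f_\gamma&=-0.053049+\gamma_3/3+\beta_4/18,\\
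e_\zeta&=-0.043814,& f_\zeta&=-0.022762+\zeta_3/3+\beta_4/36,\\
e_\kappa&=0.079712,& f_\kappa&=0.041412+\kappa_3/3-\beta_4/12 .
\end{aligned}
\end{equation}

For the dynamic observables we fix $l$ by
\begin{equation}\label{match}
2e^{C_E}\,\lambda Q_\zeta\,(l\mu)^2\,t=1,
\end{equation}
where $C_E$ is Euler's constant. This is the choice $\mathcal Z=0$ of Ref.~\cite{JS04}. It implies $d\ln t/dw=-(2+\zeta)/\beta$, and therefore
\begin{equation}\label{sw}
s:=\tfrac34\ln(t/t_0)=w^{-1}-a_0\ln w-a_2w+O(w^2).
\end{equation}
The time $t_0$ is nonuniversal, and
\begin{equation}
a_0=\tfrac12\zeta_1-\tilde\beta=0.976533,\qquad
a_2=\tfrac12\zeta_2-\tilde\beta a_0-\tfrac23\beta_4=1.046729-\tfrac23\beta_4 .
\end{equation}

Each observable will take the parametric form
\begin{equation}\label{par}
X=X_0\,w^{-\alpha}\exp\big[bw+cw^2+O(w^3)\big].
\end{equation}
To eliminate $w$, expand $(X/X_0)^{1/\alpha}$ in $w$. Then use Eq.~(\ref{sw}) for $w^{-1}$, together with $\ln w=-\ln s+a_0s^{-1}\ln s+\cdots$. The result is
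\begin{equation}\label{expl}
X=X_0\Big[s-a_0\ln s+k+\frac{a_0^2\ln s+m}{s}+O\Big(\frac{\ln^2s}{s^2}\Big)\Big]^{\alpha},\qquad
k=\frac b\alpha,\quad m=a_2+\frac c\alpha+\frac{k^2}2 .
\end{equation}
The constants $\alpha$, $b$ and $k$ are known from Ref.~\cite{JS04}. Our task is to find $c$, or equivalently $m$.

\section{Logarithmic corrections for the dynamic observables}
\label{dyn}

Throughout this section $\uh=w/8$, and terms of order $w^3$ in the exponents are omitted. We abbreviate
\begin{equation}
\Lambda=2\,\mathrm{Li}_2(1/4)+L^2/2=0.576686 .
\end{equation}

\subsection{Number of active particles}

The calculation in Appendix~\ref{app11}, taken at the scale (\ref{match}), gives
\begin{equation}\label{AN}
N=Q_\gamma\exp\big(\uh+A_N\uh^2\big),\qquad
A_N=-\frac{29}2+\frac{21}2L-\frac92\Lambda+\frac{7\pi^2}6=-2.55989 .
\end{equation}
Hence $N$ has the forms (\ref{par}) and (\ref{expl}), with $\alpha_N=1/6$, $b_N=1/8+e_\gamma$ and $c_N=A_N/64+f_\gamma$:
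\begin{equation}\label{resN}
\begin{aligned}
b_N&=0.022887,& c_N&=-0.09305+\gamma_3/3+\beta_4/18,\\
k_N&=0.137325,& m_N&=0.49787+2\gamma_3-\beta_4/3 .
\end{aligned}
\end{equation}

\subsection{Radius of gyration}

The $q^2$ term of the same Green's function yields
\begin{equation}\label{AR}
R^2=\lambda t\,Q_\zeta\exp\big(-\tfrac12\uh+A_R\uh^2\big),\qquad
A_R=-\frac{41}{32}+\frac{111}{16}L-\frac\Lambda8+\frac{\pi^2}6=2.28739 .
\end{equation}
For $X=R^2/t$ we thus have $\alpha_R=1/12$, $b_R=-1/16+e_\zeta$ and $c_R=A_R/64+f_\zeta$:
\begin{equation}\label{resR}
\begin{aligned}
b_R&=-0.106314,& c_R&=0.01298+\zeta_3/3+\beta_4/36,\\
k_R&=-1.275763,& m_R&=2.01626+4\zeta_3-\beta_4/3 .
\end{aligned}
\end{equation}

\subsection{Survival probability}

The survival probability requires an expansion about the time-dependent mean-field density $2/(g\lambda t)$. In Appendix~\ref{app01} we find
\begin{subequations}\label{AP}
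\begin{align}
P=\rho&=\frac{Q_\gamma^{1/2}}{2\pi w^{1/2}\lambda t\,Q_\zeta}\exp\big(-\tfrac92\uh+A_P\uh^2\big),\\
A_P&=-\frac{881}8+\frac{27}2\big(L+\pi^2\big)+6\Lambda-\frac34L^2+2\Phi=31.394(1).
\end{align}
\end{subequations}
The constant $\Phi=0.4988(2)$ is defined in Eq.~(\ref{Phi}).

For $X=tP$ or $X=t\rho$ it follows that $\alpha_P=1/2$, $b_P=-9/16+e_\gamma/2-e_\zeta$ and $c_P=A_P/64+f_\gamma/2-f_\zeta$:
\begin{equation}\label{resP}
\begin{aligned}
b_P&=-0.569743,& c_P&=0.4868+\gamma_3/6-\zeta_3/3,\\
k_P&=-1.139485,& m_P&=2.6695+\gamma_3/3-2\zeta_3/3-2\beta_4/3 .
\end{aligned}
\end{equation}
The numbers $4k_N/3$, $4k_R/3$ and $4k_P/3$ equal $0.1831$, $-1.7010$ and $-1.5193$. These are the next-to-leading constants of Ref.~\cite{JS04} in the form quoted in Ref.~\cite{Gr09}.

\subsection{Products of the observables}

Consider the hyperscaling product $H=4\pi^2\rho PR^4/N$, with $\rho$ counted per unit volume. The factors $Q_q$, $\lambda$, $C_s$ and $C_d$ all cancel in it, and Eqs.~(\ref{AN}), (\ref{AR}) and (\ref{AP}) give
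\begin{equation}\label{H}
H=w^{-1}\exp\Big[-\frac{11}8w+c_Hw^2\Big],\qquad c_H=\frac{2A_P+2A_R-A_N}{64}=1.0925 .
\end{equation}
Equivalently,
\begin{equation}
H=s-a_0\ln s-\frac{11}8+\frac{a_0^2\ln s+3.0846-2\beta_4/3}{s}+O\Big(\frac{\ln^2s}{s^2}\Big).
\end{equation}
Thus $H$ measures the running coupling directly, and $t_0$ is its only free parameter. Up to a constant factor, $H$ is the test object proposed in Ref.~\cite{Gr09}.

Grassberger's second product is $\Pi=N^{\mu_N}(R^2/t)^{\mu_R}/(tP)$. The exponents $\mu_N=0.2893$ and $\mu_R=5.4214$ are chosen so that both $\alpha$ and $b$ vanish. Equation~(\ref{par}) then shows that no terms $s^{-2}\ln^2s$ or $s^{-2}\ln s$ can occur. The first logarithmic dependence is
\begin{equation}\label{Pi}
\Pi=\Pi_0\Big[1+\frac{c_\Pi}{s^2}+O\Big(\frac{\ln s}{s^3}\Big)\Big],
\end{equation}
with
\begin{equation}
c_\Pi=\mu_Nc_N+\mu_Rc_R-c_P=-0.4433-0.0702\,\gamma_3+2.1405\,\zeta_3+\beta_4/6 .
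\end{equation}
Two of the three types of correction anticipated in Ref.~\cite{Gr09} are therefore absent identically, and the third has the coefficient $c_\Pi$.

\section{Logarithmic corrections to the equation of state}
\label{eqs}

\subsection{General considerations}

Let $M$ be the stationary density, and put $T=\tau+gM$ and $\ell=\ln(T/\mu^2)$. We renormalize the two-loop EQS, Eq.~(11) of Ref.~\cite{JKO99}, with the factors given in Eq.~(14) of that paper. At $\varepsilon=0$ it becomes
\begin{equation}\label{eos}
\frac hM=\tau+\frac{gM}2+2\uh T(\ell-1)+\uh^2\big[(25+6\ln3+8I)\,T+2(1+I)\,gM+O(\ell)\big].
\end{equation}
Here
\begin{equation}
I=\int_0^1dx\,\frac{\ln[x(1-x)]}{1-x(1-x)}=-2.343907 .
\end{equation}

Following Refs.~\cite{JKO99,JS04}, we set $\tau=\mu^2(1-\theta)$ and $gM=\mu^2p\,\theta$, now with $p=1+2\uh+p_2\uh^2$. Then $\ell=O(\uh)$ and $T(\ell-1)=-\mu^2+O(\uh^2)$. The right-hand side of Eq.~(\ref{eos}) is therefore linear in $\theta$ up to terms of order $\uh^3$.

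It vanishes at $\theta=2$ if $p_2=-(29+6\ln3+12I)$. With this choice,
\begin{equation}\label{eos2}
\ln p=2\uh-(31+6\ln3+12I)\,\uh^2,\qquad
2gh=\mu^4\,\theta(2-\theta)\big[1-(8+4I)\,\uh^2\big].
\end{equation}

\subsection{Behavior at the upper critical dimension}

We apply Eq.~(\ref{eos2}) to the running parameters and introduce $\mathcal R\propto l^2/Q_\kappa$. The density $M$ then carries the factor $w^{-1/2}Q_\kappa Q_\gamma^{1/2}$. The source $h$ carries $w^{-1/2}Q_\kappa^2Q_\zeta Q_\gamma^{-1/2}$. With Eq.~(\ref{Q}) we obtain
\begin{subequations}\label{resE}
\begin{align}
\tau/\tau_0&=\mathcal R\,(1-\theta),\\
M/M_0&=\mathcal R\,\theta\;w^{-1/3}\exp\big[0.278656\,w+c_Mw^2+O(w^3)\big],\\
h/h_0&=\mathcal R^2\,\theta(2-\theta)\exp\big[w/6+c_hw^2+O(w^3)\big].
\end{align}
\end{subequations}
The NNLL coefficients are
\begin{equation}
c_M=-0.13300+\frac{\kappa_3}3+\frac{\gamma_3}6-\frac{\beta_4}{18},\qquad
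c_h=0.10808+\frac{\zeta_3+2\kappa_3}3-\frac{\gamma_3+\beta_4}6 .
\end{equation}
The coupling is fixed by $d\ln\mathcal R/dw=(2-\kappa)/\beta$, which integrates to
\begin{equation}
-\tfrac34\ln\mathcal R=w^{-1}-0.851533\,\ln w-\big(1.019805-\tfrac23\beta_4\big)w+O(w^2).
\end{equation}

The term $w/6$ appears with the opposite sign in the preprint version of Ref.~\cite{JS04}. The sign can be checked independently. Equation~(\ref{resE}) gives $d\ln h/d\ln\mathcal R=2+w^2/8+\cdots$ at fixed $\theta$. For $w=2\varepsilon/3$ this is the gap exponent $2+\varepsilon^2/18$ that follows from the exponents in Ref.~\cite{JKO99}.

\subsection{A relation without free parameters}

Work at $\tau=0$ and plant seeds at random, at a rate $J$ per unit volume and time. For a given $t$, adjust $J$ until the stationary density equals $\rho(t)$. Define
\begin{equation}
\mathcal U=J\,t\,N(t)/\rho(t).
\end{equation}
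Since $\lambda h=C_sJ$, the nonuniversal factors cancel in $\mathcal U$. So do the factors $Q_q$. Hence $\mathcal U$ is a function of $w$ alone and can be evaluated at the scale (\ref{match}).

Let $F=\ln(2h/gM^2)$. Its value at $\ell=0$ follows from Eq.~(\ref{eos}). Its dependence on $\ell$ follows from the RG, because the derivatives of $F$, $\ell$ and $\uh$ with respect to $\ln\mu^2$ are $-4\uh+28\uh^2$, $-1+7\uh/2$ and $6\uh^2$. This gives
\begin{equation}
F=4\uh(\ell-1)+\uh^2\big(46+12\ln3+20I-38\ell+12\ell^2\big).
\end{equation}

By Eqs.~(\ref{match}) and (\ref{AP}), the condition $M=\rho$ means $\ell=\ell_0-9\uh/2+O(\uh^2)$, with $\ell_0=\ln4+C_E$. Moreover $\mathcal U=e^FN\,g\lambda t\rho/2$. Therefore
\begin{align}
\ln\mathcal U&=\Big(4\ell_0-\frac{15}2\Big)\uh+\big(A_N+A_P+28+12\ln3+20I-38\ell_0+12\ell_0^2\big)\uh^2\nonumber\\
&=0.35404\,\uh-5.210\,\uh^2 .
\end{align}
Equation~(\ref{H}) gives $8\uh=H^{-1}-\frac{11}8H^{-2}+\cdots$, and we arrive at
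\begin{equation}\label{U}
\ln\mathcal U=\frac{0.04426}{H}-\frac{0.142}{H^2}+O(H^{-3}).
\end{equation}
Both sides can be measured directly. The second term is of NNLL order, yet it involves no three-loop coefficient. At $H=6$ it is about half as large as the first.

\section{Concluding remarks}
\label{concl}

We have extended the logarithmic corrections of Ref.~\cite{JS04} by one order. The results are Eqs.~(\ref{resN}), (\ref{resR}) and (\ref{resP}) for the dynamic observables and Eq.~(\ref{resE}) for the EQS. They introduce no new nonuniversal constants.

The two-loop calculation passes a stringent test. For each of $N$, $R$ and $P$, the double and simple poles, including their terms in $L$ and $\pi^2$, are removed by the known factors (\ref{Zs}). In this way the calculation reproduces the two-loop coefficients of $\gamma$, $\zeta$ and $\beta$.

We have not compared the results with simulation data. Such a comparison, like a numerical value for $c_\Pi$, requires the constants (\ref{dict}), except in the case of Eq.~(\ref{U}). The times reached in Ref.~\cite{Gr09} correspond to $s\lesssim7$, so the NNLL terms should matter there. Whether they remove the inconsistency between the fits remains to be tested.

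\appendix

\section{Calculation of Green's functions}

We first work with bare quantities at $\tau=0$ and set $\mathring\lambda=1$. All integrals are defined by continuation from $\delta>1$. The expansion parameter is
\begin{equation}
v=\sigma(8\pi)^{-d/2}t^\delta,\qquad \sigma=\mathring g^2/2 .
\end{equation}
In renormalized terms, $v=\uh\,WY^\delta(2\lambda\mu^2t)^\delta/\Gamma(1+\delta)$. We choose $\mu$ so that $(2\lambda\mu^2t)^\delta=\Gamma(1+\delta)$, which reduces to Eq.~(\ref{match}) as $\delta\to0$. Then
\begin{equation}\label{vu}
v=\uh+\Big(\frac6\delta-\frac12\Big)\uh^2+\cdots .
\end{equation}

\subsection{The response function}
\label{app11}

Each two-loop self-energy diagram passes through states with two, three and two particles. Let their durations be $xt$, $yt$ and $zt$, with $x+y+z=1$. The Gaussian momentum integrations give
\begin{equation}
t^2\Sigma(\mathbf q,t)=-v\,e^{-q^2t/2}+2v^2\int dx\,dy\,\big[\mathcal K(U_a)+2\mathcal K(U_b)\big],
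\end{equation}
where
\begin{equation}
\mathcal K(U)=U^{\delta-2}\exp\Big[-\frac{q^2t}2\Big(1-\frac{y^2}{4U}\Big)\Big].
\end{equation}
The nested diagram has $U_a=y(1-y/4)$, and the crossed diagram has $U_b=(x+y)(y+z)-y^2/4$. To order $q^2$ we need
\begin{equation}
S=\int dx\,dy\,\big(U_a^{\delta-2}+2U_b^{\delta-2}\big),\qquad
S'=\int dx\,dy\,\frac{y^2}4\big(U_a^{\delta-3}+2U_b^{\delta-3}\big).
\end{equation}

With $\omega=|x-z|$ one has $U_b=(1+2y-\omega^2)/4$, and the measure is $dy\,d\omega$ on $0<y<1-\omega$. Since $U_b$ is linear in $y$, that integral is elementary. Its lower limit produces beta functions. At its upper limit $U_b=U_a$.

The identity $(dU_a/dy)^2=1-U_a$ implies that $\mathcal M_j=\int_0^1U_a^j\,dy$ obeys
\begin{equation}
j\mathcal M_{j-1}=\big(j+\tfrac12\big)\mathcal M_j+\tfrac12\big(\tfrac34\big)^j .
\end{equation}
Everything thus reduces to $E=(3/4)^\delta$ and
\begin{equation}
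\mathcal M=\mathcal M_{\delta-1}=\frac1\delta+L-\Lambda\delta+O(\delta^2),\qquad
\mathcal B=B(\delta,\delta)=\frac2\delta-\frac{\pi^2}3\delta+O(\delta^2).
\end{equation}
The result of the reduction is
\begin{subequations}
\begin{align}
(1-\delta)S&=4\mathcal B-\big(\tfrac92-\delta\big)\mathcal M-2E,\\
(1-\delta)(2-\delta)S'&=(1+\delta)\big(\tfrac12-\delta\big)\mathcal M+(2\delta-6)E
+\frac{16E+(8-12\delta+8\delta^2)\mathcal M-4\mathcal B}{1+2\delta}.
\end{align}
\end{subequations}
As a check, these formulas give the elementary values $S=3/2$ at $\delta=2$ and $S'=1/16$ at $\delta=3$.

Next we solve the Dyson equation by Laplace transformation. Write $\mathring N=1+N_1v+N_2v^2$ and $\mathring NR^2/t=1+R_1v+R_2v^2$. Then
\begin{subequations}
\begin{align}
N_1&=\frac1{\delta(1-\delta)},& N_2&=\frac{\mathcal B}{2\delta(1-\delta)^2}-\frac{S}{\delta(1-2\delta)},\\
R_1&=\frac{3+\delta}{2\delta(1-\delta^2)},&
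(1+2\delta)R_2&=\frac{(2+\delta)\mathcal B}{2\delta(1-\delta)^2}-\frac{2S}{\delta(1-2\delta)}+\frac{S-S'}{2\delta}.
\end{align}
\end{subequations}
The terms that display $\mathcal B$ explicitly come from the iterated one-loop diagram. Expansion in $\delta$ yields
\begin{subequations}
\begin{align}
N_2&=-\frac5{2\delta^2}-\frac{15-9L}{2\delta}-\frac{37}2+\frac{21}2L-\frac92\Lambda+\frac{7\pi^2}6+O(\delta),\\
R_2&=-\frac{27}{8\delta^2}-\frac{89-74L}{16\delta}-\frac{709}{32}+\frac{279}{16}L-\frac{37}8\Lambda+\frac{4\pi^2}3+O(\delta).
\end{align}
\end{subequations}
Finally, we take logarithms and insert Eq.~(\ref{vu}). We subtract $\ln Z$ from $\ln\mathring N$ and add $\ln Y$ to $\ln(R^2/t)$. All poles cancel, and Eqs.~(\ref{AN}) and (\ref{AR}) remain.

\subsection{The survival probability}
\label{app01}

\emph{Cumulant equations.} Absorb a factor $\mathring g/2$ into $\psi$. The Langevin equation becomes $\partial_t\psi=\nabla^2\psi-\psi^2+\sqrt{\sigma\psi}\,\xi$, with unit white noise $\xi$. The mean $\bar\psi$ and the equal-time cumulants $C_2=O(\sigma)$ and $C_3=O(\sigma^2)$ obey
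\begin{subequations}
\begin{align}
\partial_t\bar\psi&=-\bar\psi^2-\int_{\mathbf q}C_2(\mathbf q),\\
\big(\partial_t+2q^2+4\bar\psi\big)C_2(\mathbf q)&=\sigma\bar\psi-2\int_{\mathbf p}C_3(\mathbf q,\mathbf p,-\mathbf q-\mathbf p),\\
\Big(\partial_t+\sum_iq_i^2+6\bar\psi\Big)C_3&=\sigma\sum_iC_2(\mathbf q_i)-2\sum_{i<j}C_2(\mathbf q_i)C_2(\mathbf q_j)+O(\sigma^3).
\end{align}
\end{subequations}
We iterate about $\bar\psi=1/t$, as is done at one loop in Ref.~\cite{JS04} and for annihilation reactions in Ref.~\cite{Lee94}.

Write $1/\bar\psi=t(1+K_1v+K_2v^2)$, and put $b_0=B(4,\delta-1)$ and $\varrho=B(4+\delta,\delta-1)/b_0$. The first equation reads $\partial_t\bar\psi^{-1}=1+\bar\psi^{-2}\int_{\mathbf q}C_2$. It gives
\begin{equation}\label{K2}
K_1=\frac{b_0}{1+\delta},\qquad
(1+2\delta)K_2=K_1b_0\Big[2+\frac4\delta-\Big(1+\frac4\delta\Big)\varrho\Big]-2\mathcal I .
\end{equation}
The first term in $K_2$ collects the insertions of the one-loop mean. With $\zz=\sum_{j\ge1}j^{-3}$, it equals
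\begin{equation}\label{ins}
-\frac3{\delta^2}+\frac{6\pi^2-42}\delta+\frac{273}2-\frac{17\pi^2}2-72\zz+O(\delta).
\end{equation}

The contribution of $C_3$ is $\mathcal I=I_a+2I_b-4I_c-2I_d$, where
\begin{equation}
I_{a,b}=\int\frac{t_2^2t_3^3}{t_1^2}\,V_{a,b}^{\delta-2},\qquad
I_{c,d}=\int\frac{t_3^3t_4^3}{t_1^2t_2^2}\,V_{c,d}^{\delta-2}.
\end{equation}
The times run over $t=1>t_1>t_2>t_3>0$, and in $I_c$ and $I_d$ also over $t_2>t_4>0$. With $y=t_1-t_2$ and $\bar t=(t_1+t_2)/2$,
\begin{equation}
\begin{aligned}
V_a&=(t-t_3)\,y-y^2/4,& V_b&=(t_1-t_3)(t-t_2)-y^2/4,\\
V_c&=(t-t_3)(t_1-t_4)-y^2/4,& V_d&=(t-t_3)(t-t_4)-(t-\bar t\,)^2 .
\end{aligned}
\end{equation}

\emph{Reduction to single integrals.} Each integral is homogeneous of degree $2+2\delta$ in $t$. We may therefore integrate over $t$ with the weight $t^{-3-2\delta}$ and fix $t_1=1$ instead. Then $t_2=r:=1-y$.

The integral $I_d$ needs one preliminary step. The polynomial $V_d$ is the second elementary symmetric function of $\bar t-t_3$, $\bar t-t_4$ and $t-\bar t$. At fixed $\bar t$ it does not depend on $y$, and $y/2$ runs from zero to the smallest of these three differences. We integrate $(t_1t_2)^{-2}$ over this range. We then call the smallest difference $y/2$ and rename $\bar t\pm y/2$ as $t_1$ and $t_2$. Including the Jacobian, the new weight is $y(1-\varpi)/(2r^2)$, where
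\begin{equation}
1-\varpi=\frac{1-\eta^2}2\Big[1+(1-\eta^2)\frac{\operatorname{artanh}\eta}\eta\Big],\qquad \eta=\frac y{2-y}.
\end{equation}
Note that $\varpi=O(y^2)$. In two of the three sectors $V_d$ now has the form of $V_b$. In the third it is $(t_1-t_3)(t_1-t_4)-y^2/4$.

Every kernel is now a product of two factors, each at least $y$, minus $y^2/4$. Its binomial expansion converges geometrically, with coefficients $\omega_n=(2-\delta)_n/(4^nn!)$. With $\nu=n+1-\delta$, the inner integrals are
\begin{equation}
\phi_n=\int_0^r\frac{x^3\,dx}{(1-x)^{1+\nu}},\qquad
\chi_n=r^{-n-\delta}\int_0^r\frac{x^{3+n+\delta}\,dx}{(1-x)^{1+\nu}},\qquad
\epsilon_n=\frac{\phi_n-\chi_n}{n+\delta}.
\end{equation}
They arise from the integration over $t_3$ or $t_4$, over $t$, and over $t$ and $t_3$ jointly, respectively. We obtain
\begin{equation}\label{series}
\mathcal I=\sum_{n\ge0}\omega_n\int_0^1dy\,\frac{y^{2n}}{r^2}\Big[\big(r^4y^{-1-\nu}-4\phi_n\big)\epsilon_n+2\phi_n\chi_n-y(1-\varpi)\phi_n\Big(\phi_n+\frac{2\chi_n}r\Big)\Big].
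\end{equation}

\emph{Poles.} All divergences of Eq.~(\ref{series}) come from $y\to0$. There
\begin{subequations}
\begin{align}
\phi_n&=y^{-\nu}\Big[\frac1\nu-\frac{3y}{\nu-1}+\cdots\Big]+B(4,-\nu),\\
\chi_n&=y^{-\nu}\Big[\frac1\nu-\frac{(3\nu+n+\delta)\,y}{\nu(\nu-1)}+\cdots\Big]+B(4+n+\delta,-\nu)\,r^{-n-\delta},
\end{align}
\end{subequations}
and $d\epsilon_n/dy=-\chi_n/r$. The nonintegrable terms are multiples of $y^{2\delta-2}$ and $y^{\delta-2}$, together with $B_ny^{2\delta-1}+D_ny^{\delta-1}$. We find
\begin{subequations}
\begin{align}
B_n&=-\frac{3+\delta}{\nu-2}-\frac{15+2\delta}{\nu-1}+\frac{18+3\delta}\nu+\frac{3+4\delta}{\nu^2},\\
D_0&=b_0\Big[\Big(2+\frac4{1-\delta}\Big)\frac{\varrho-1}\delta+\frac{2(1+\varrho)}{1-\delta}-\varrho\Big],\qquad
\omega_1D_1=\frac{K_1}4\big[(4+\delta)\varrho-2-\delta\big],
\end{align}
\end{subequations}
and $D_n=0$ for $n\ge2$.

The sums over $n$ follow from
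\begin{equation}
\sum_n\frac{\omega_n}{\nu-j}=\int_0^{4/3}dx\,x^{-\delta}\Big(\frac1x+\frac14\Big)^j,\qquad
\sum_n\frac{\omega_n}{\nu^2}=\frac1{1-\delta}\int_0^{4/3}\frac{x^{-\delta}\,dx}{1+x/4}.
\end{equation}
Up to $O(\delta^2)$ they are
\begin{subequations}
\begin{align}
\sum_n\omega_nB_n&=\frac{33}{2\delta}+\frac{47-9L}2+\Big(\frac{41+9L}2+6\Lambda-\frac34L^2\Big)\delta,\\
\sum_n\omega_nD_n&=-\frac{33}{2\delta}+3\pi^2-\frac{123}4+\Big(\frac{5\pi^2}2-\frac{75}8-36\zz\Big)\delta .
\end{align}
\end{subequations}

The terms with $B_n$ and $D_n$ are integrated exactly. What remains has a limit as $\delta\to0$. This limit is the Hadamard finite part (FP) of Eq.~(\ref{series}) at $\delta=0$, that is, the constant term of $\int_{y_0}^1$ when powers and logarithms of $y_0$ are dropped. Calling it $\Phi$, we have
\begin{equation}
\mathcal I=\sum_n\omega_n\Big(\frac{B_n}{2\delta}+\frac{D_n}\delta\Big)+\Phi+O(\delta).
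\end{equation}
Equations~(\ref{K2}) and (\ref{ins}) now give
\begin{equation}
K_2=\frac{27}{2\delta^2}-\frac{62-9L}{2\delta}+\frac{787}4-\frac{27}2\big(L+\pi^2\big)-6\Lambda+\frac34L^2-2\Phi+O(\delta).
\end{equation}
The renormalized density satisfies
\begin{equation}
\ln(g\lambda t\rho/2)=-\ln\big(1+K_1v+K_2v^2\big)-\tfrac12\ln(ZW)-\ln Y .
\end{equation}
We insert Eqs.~(\ref{Zs}) and (\ref{vu}) and use $K_1=-3/\delta+9/2-33\delta/4+\cdots$. All poles cancel, and Eq.~(\ref{AP}) results.

\emph{The constant $\Phi$.} We split
\begin{equation}\label{Phi}
\Phi=\sum_{n\ge0}\frac{n+1}{4^n}\,T_n+\Phi_\varpi .
\end{equation}
Here $T_n$ is the finite part of the $n$th integral in Eq.~(\ref{series}) at $\delta=0$ with $\varpi$ omitted. The quantity $\Phi_\varpi$ is the convergent contribution of $\varpi$.

At $\delta=0$, both $\phi_n$ and $r^n\chi_n$ are Laurent polynomials in $y$ plus multiples of $\ln y$. For $n=0$,
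\begin{equation}
\phi_0=\chi_0=\frac ry+3\ln y+2r+\frac{r^2}2,\qquad
\epsilon_0=-\ln y-3\,\mathrm{Li}_2(r)+2r+\frac{r^2}4 .
\end{equation}
Integration by parts removes the dilogarithm and leaves
\begin{equation}
T_0=\frac{57}2-5\pi^2+\mathrm{FP}\!\int_0^1dy\,\phi_0\Big[\frac4y+\frac{9\ln y}r+5+\frac r2-\frac{2r(1+r)}{y^2}\Big].
\end{equation}
All $T_n$ thereby reduce to integrals of $y^ir^j\ln^ky$ with $k\le2$. Their values are
\begin{equation}
\begin{aligned}
T_0&=54\zz-5\pi^2-\tfrac{1073}{48}=-6.79112,& T_3&=3.08865,\\
T_1&=486\zz-\tfrac{13759}{24}=10.90799,& T_4&=1.6265,\\
T_2&=\tfrac{513293}{864}+\tfrac56\pi^2-494\zz=8.49768,& T_5&=1.0068 .
\end{aligned}
\end{equation}
These six terms contribute $0.48690$ to $\Phi$.

The ratio $-T_n/B_n$ at $\delta=0$ equals $1.70$, $1.58$ and $1.51$ for $n=3,4,5$, and it tends to $5/4$. Any value between $1.25$ and $1.51$ puts the sum over $n\ge6$ between $0.0012$ and $0.0016$. Extrapolation of the ratio gives $0.0015$.

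For $\Phi_\varpi$ we use Gauss--Jacobi quadrature with the weight function $yr^5$. The three-point rule is as follows.
\begin{center}
\begin{tabular}{lccc}
\hline
node $y$ & $0.09912$ & $0.31093$ & $0.58995$\\
$42\times$ weight & $0.39962$ & $0.51538$ & $0.08499$\\
integrand$/(yr^5)$ & $0.5826$ & $0.3511$ & $0.2603$\\
\hline
\end{tabular}
\end{center}
It gives $0.01038$, compared with $0.01020$ from the two-point rule. We take $\Phi_\varpi=0.0104(2)$, so that $\Phi=0.4988(2)$. The quoted uncertainty is an estimate of the quadrature and truncation errors, not a bound.

\end{document}
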